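\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.15in]{geometry}
\usepackage{tikz}

\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\sC}{\mathcal{C}}
\newcommand{\sP}{\mathcal{P}}
\newcommand{\si}{\sigma}
\newcommand{\Cone}{\operatorname{Cone}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title{When opposite twists preserve Khovanov homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine exactly when twisting two pairs of strands of a link in opposite directions leaves its Khovanov homology constant. As an application, every tangle without local knots lies in an infinite family of prime knots that have identical Khovanov homology, have pairwise distinct Alexander polynomials, and are linearly independent in the concordance group.
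\end{abstract}

\maketitle

\section{Introduction}\label{Introduction}

Watson \cite{Watson} produced knots with identical Khovanov homology by adding a twist at one place in a diagram and removing a twist at another. His diagrams are built from particular 3-braids and a pair of \emph{simple}, \emph{compatible} tangles. He deduced that every simple, prime tangle lies in a pair of prime knots with the same Khovanov homology and different HOMFLYPT polynomials. The purpose of this paper is to find the exact condition under which opposite twisting works, and to remove these hypotheses.

Call two twisting sites of a link \emph{coupled} if each becomes nugatory once the other is cut. Our main result (theorem \ref{thm:criterion}) is that full twists can be moved between coupled sites without changing integral Khovanov homology, or even the homotopy type of the universal Khovanov complex, and that conversely this property forces the sites to be coupled. Indeed, if they are not coupled, then only finitely many links in the whole two-parameter twist family can share any given Khovanov homology (corollary \ref{cor:finite}). Earlier explanations of the phenomenon, due to Lobb \cite{Lobb} for $sl(n)$ homology and to Hedden--Watson \cite{HW} and Wang \cite{Wang} for twisted band sums, apply when cutting a single site already splits the link. Coupling does not require this.

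Conventions are fixed in section \ref{Notation}. In section \ref{Example} we study a family of knots whose sites are coupled although neither cut gives a split link. The criterion is stated in section \ref{Criterion} and proved in section \ref{Proof}. Section \ref{Examples} has two applications. The first is that Watson's construction preserves the integral Khovanov homology of a knot for every 3-braid and every pair of tangles (theorem \ref{thm:watson}). The second replaces his simple, prime tangle by any tangle without local knots, and his pair of knots by an infinite family (theorem \ref{thm:families}). The members of this family are prime and have pairwise distinct Alexander polynomials; one may be placed in any concordance class, and the differences from it are linearly independent. Section \ref{Mutants} concerns mutants and the limits of the result.

\section{Notation}\label{Notation}

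We use Khovanov's complex \cite{Kh1} in its universal form \cite{Kh2}, together with Bar-Natan's local theory \cite{BN1,BN2}. Let $R=\bZ[h,\tau]$ and $A=R[X]/(X^2-hX-\tau)$, with comultiplication determined by $1\mapsto X\otimes1+1\otimes X-h$. The element $1\in A$ has quantum degree $1$, and multiplication by $X,h,\tau$ has degree $-2,-2,-4$ respectively. Shifts in the homological and quantum gradings are written $[\cdot]$ and $\{\cdot\}$. The cube of resolutions of a diagram $D$ gives a complex $\sC(D)$ of free $R$-modules, and for an oriented link
\[CKh=\sC(D)[-n_-]\{n_+-2n_-\},\]
where $n_\pm$ count the positive and negative crossings. The integral Khovanov homology $Kh$ is the homology of $CKh$ at $h=\tau=0$. The \emph{breadth} of a link is the difference between the largest and smallest quantum degrees in which $Kh\otimes\bQ$ is non-zero. It is unchanged by mirroring or reorienting the link.

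A point $p$ on an edge of $D$ gives a chain map $X_p$, multiplication by $X$ on the circle through $p$. Write $\bar a=h-a$. A \emph{mark} at $p$ is either of the operators $X_p$ and $\bar X_p$. Marks commute with one another, and each satisfies $a^2=ha+\tau$.

A \emph{site} of a link $K$ is a ball, drawn as a small disc in a diagram, that meets $K$ in two parallel strands $I$. We picture these as vertical. To \emph{twist} the site is to replace $I$ by a 2-braid $\si^m$, where $\si$ is the crossing with $0$-resolution $I$. To \emph{cut} it is to replace $I$ by the other crossingless tangle $e$, a cup above a cap. The resulting links are $K(m)$ and $K(e)$. With two disjoint sites we write $K(m,n)$, $K(e,n)$ and so on.

A site is \emph{nugatory} if the equator of the ball, which encircles the two strands, bounds a disc disjoint from $K$. By an innermost circle argument the disc can be taken outside the ball. So the condition says that the outside tangle has a diagram in two disjoint halves, one attached to the upper endpoints of the site and one to the lower. In particular it does not depend on $m$, and it implies that $K(m+2)$ is isotopic to $K(m)$.

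Let $a$ and $b$ be multiplication by $X$ on the cup and on the cap of $e$. For $0\le m\le\infty$ let
\[W_m=\Big(I\xrightarrow{\text{saddle}}e\{1\}\xrightarrow{a-b}e\{3\}\xrightarrow{a-\bar b}e\{5\}\xrightarrow{a-b}\cdots\Big),\]
with $m$ copies of $e$ and with $I$ in homological degree $0$. For $m<0$ let
\[W_m=\big(e\{2m+1\}\to\cdots\to e\{-3\}\to e\{-1\}\to I\big)\]
be the dual of $W_{-m}$. For finite $m$, the standard simplification of a twist region \cite{Kh1,BN2,CK} gives $\sC(\si^m)\simeq W_m$, with no shift when $m\geq0$ and up to a shift when $m<0$. Given a diagram with one or two sites, we write $\sC(Y)$ or $\sC(Y,Z)$ for the complex of $R$-modules obtained by inserting complexes $Y,Z$ of crossingless tangles at the sites.

\section{A Particular Example}\label{Example}

Begin with two concentric circles, oriented counterclockwise, which together we call the cable. Choose along it, in order, a ball $B$, the first site, places $F$ and $P$, the second site, and places $G$ and $Q$. Let $\gamma$ be the arc from $F$ to $G$ shown below. It leaves the inner disc at $P$ and returns at $Q$, both times passing over the inner circle and under the outer one.

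\begin{center}
\begin{tikzpicture}[scale=0.85,over/.style={preaction={draw=white,line width=5pt}}]
\draw[very thick] (0,0) circle (1.6);
\draw[over,rounded corners=5pt] (315:1.45) -- (315:1) -- (0:1) -- (0:2.9) -- (40:3.1) -- (80:3.1) -- (120:3.1) -- (160:2.9) -- (160:1) -- (105:1) -- (105:1.45);
\draw (315:1.6) -- (315:1.45);
\draw (105:1.45) -- (105:1.6);
\draw[over,very thick] (0,0) circle (2.1);
\node[draw,circle,fill=white,minimum size=8mm] at (215:1.85) {$B$};
\node[draw,fill=white,minimum size=8mm] at (270:1.85) {$\si^m$};
\node[draw,fill=white,minimum size=8mm] at (52:1.85) {$\si^n$};
\node at (315:2.45) {$F$};
\node at (-9:2.5) {$P$};
\node at (105:2.45) {$G$};
\node at (170:2.5) {$Q$};
\node at (80:3.35) {$\gamma$};
\end{tikzpicture}
\end{center}

Push a finger of the whole cable from $F$ along $\gamma$, keeping its strands parallel in the plane. The outgoing half of the finger lies to the left of $\gamma$ and the returning half to the right. At $G$ let the tip clasp the cable, with the outgoing half passing over and the returning half under. Call the result $k(m,n)$. It is a knot when $m+n$ is odd.

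\begin{lemma}\label{lem:examplecoupled}
Whatever tangle is placed in $B$, each of the two sites becomes nugatory when the other is cut.
\end{lemma}

\begin{proof}
Cutting a site gives the cable two free ends. If the first site is cut, the end ahead of it can be drawn forward through the entire finger. The crossings at $P$ are then gone, and the end continues to the second site and caps it off. If the second site is cut, draw the end ahead of it past $G$. This releases the finger, which retracts along $\gamma$. The other end can now be drawn backward until it caps off the first site. Neither isotopy meets $B$.
\end{proof}

For $r\ge1$ put $k_r=k(2r-2,-2r-1)$. By theorem \ref{thm:criterion} below, these knots all have the same Khovanov homology. We now tell them apart.

\begin{lemma}\label{lem:alexander}
The Alexander polynomial of $k_r$ is
\[\Delta_r(t)=1-t^{-2}(1-t)^3(1-t^{2r})(1+t^{1-2r}).\]
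\end{lemma}

\begin{proof}
We use the Wirtinger presentation of the Alexander module, with $1+t$ inverted. Arcs carry labels, and on passing beneath an arc labelled $c_0$, from its right to its left, a label $c$ becomes $c_0+t(c-c_0)$. Write the labels of the left (inner) and right (outer) strands of the cable as $z+td$ and $z-d$, and call $z$ the \emph{centre}. The following rules are immediate.
\begin{itemize}
\item The crossing $\si$ sends $(z,d)$ to $(z,-td)$.
\item Passing beneath the cable from right to left sends $c$ to $z+t^2(c-z)$.
\item Applying $c\mapsto\alpha c+c_0$ to both labels sends $(z,d)$ to $(\alpha z+c_0,\alpha d)$.
\item Adding $c$ to the left label adds $c/(1+t)$ to both $z$ and $d$.
\end{itemize}
Normalize the labels so that the centre is $0$ just before the finger leaves at $F$, and let it be $-w$ just after the finger returns. The outgoing centre minus the returning centre is then $w$ along both parts of $\gamma$ inside the outer circle. By the second rule, a strand passing beneath the finger there, from the right of $\gamma$ to the left, has $(1-t^2)w$ added to its label.

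Put $s=1-t$, $x=(-t)^{m+2}$ and $y=(-t)^{n+2}$. If the cable carries $(-w,d_0)$ just before $P$, it carries $(-tw,d_0+sw)$ just after $P$. Let $\zeta$ be the outgoing centre of the finger at $G$. The clasp imposes the relation $w=(1-t^2)(\zeta+tw)$, adds $w$ to the centre of the clasped cable, and multiplies $d$ by $t^2$ on both the finger and the clasped cable. So the cable carries $(sw,d_1)$ just before $Q$, where $d_1=y(d_0+sw)$, and $(0,d_1-sw)$ just after $Q$. Continuing through the first site and the finger gives $d_0=x(d_1-sw)$. Finally, the outer strand is labelled $-w-d_0$ at $P$ and $sw-d_1$ at $Q$, so that $\zeta=s(sw-d_1+w+d_0)$.

All labels are now expressed in terms of $d_0,d_1,w$, and the remaining relations are
\[d_1=y(d_0+sw),\qquad d_0=x(d_1-sw),\qquad t^2w=(1-t^2)s(sw+d_0-d_1).\]
Up to sign this system has determinant
\[t^2(1-xy)-(1-t^2)s^2(1-x)(1-y).\]
For $k_r$ we have $x=t^{2r}$ and $y=-t^{1-2r}$, and the determinant is $(1+t)t^2\Delta_r(t)$. This identifies the Alexander polynomial up to a unit and a power of $1+t$. The latter is fixed because $\Delta_r(-1)=1$ and a knot has non-zero determinant.
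\end{proof}

\begin{lemma}\label{lem:independent}
Each $\Delta_r$ has a root $\omega_r$ on the unit circle, of odd multiplicity, that is not a root of any other $\Delta_{r'}$. The knots $k_r$ are linearly independent in the topological concordance group.
\end{lemma}

\begin{proof}
With $S=\sin(\theta/2)$, lemma \ref{lem:alexander} reads
\[\Delta_r(e^{i\theta})=1-16S^4-16S^3\sin\big((2r-\tfrac12)\theta\big).\]
This equals $1$ at $\theta=0$ and $\theta=\pi$. Somewhere in $[\pi/2,\pi]$ the last sine is non-negative, and there the value is at most $-3$. So there are at least two roots of odd multiplicity with $0<\theta<\pi$. Let $\omega_r=e^{i\theta}$ be one with $\theta\ne\pi/3$.

If $\Delta_{r'}(\omega_r)=0$ with $r'\neq r$, then $\sin((2r-\frac12)\theta)=\sin((2r'-\frac12)\theta)$, so $\omega_r$ is a root of unity, of order $N$ say. The $N$th cyclotomic polynomial divides $\Delta_r$, and $\Delta_r(1)=1$, so $N$ is not a prime power. As $N\ne6$ we have $N\ge10$. At $\theta=2\pi/N$ we then have $S<1/3$, whence $16S^4+16S^3<1$ and $\Delta_r(e^{2\pi i/N})>0$. This is a contradiction.

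The jump of the Levine--Tristram signature function at a given point is a homomorphism on the topological concordance group, and it vanishes unless the point is a root of the Alexander polynomial (see \cite{Conway}). It is non-zero at a root of odd multiplicity, where the determinant of the Hermitian form changes sign. Thus the jump at $\omega_r$ is non-zero on $k_r$ and zero on every other $k_{r'}$.
\end{proof}

\section{The Criterion}\label{Criterion}

Let $K$ be any link with two disjoint sites. The sites are \emph{coupled} if the first is nugatory in $K(0,e)$ and the second is nugatory in $K(e,0)$. This condition is unaffected by replacing $K$ with $K(m,n)$.

\begin{theorem}\label{thm:criterion}
The following are equivalent.
\begin{itemize}
\item[(a)] The two sites are coupled.
\item[(b)] For all $m,n$ and every orientation of $K(m,n)$, the links $K(m+2,n)$ and $K(m,n+2)$, with the induced orientations, have homotopy equivalent bigraded complexes $CKh$ over $\bZ[h,\tau]$.
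\item[(c)] For some orientation of $K$, the links $K(2r,-2r)$, $r\in\bZ$, have identical Khovanov homology.
\item[(d)] The breadth of $K(m_k,n_k)$ is bounded along some sequence with $|m_k|\to\infty$ and $|n_k|\to\infty$.
\end{itemize}
\end{theorem}

Coupling therefore accounts for every infinite family with identical Khovanov homology that can be obtained by twisting at two sites:

\begin{corollary}\label{cor:finite}
Suppose that $K(m_k,n_k)$, $k=1,2,\dots$, are pairwise distinct as unoriented links and, for some orientations, have identical rational Khovanov homology. Then the sites are coupled, and $m_k+n_k$ takes only finitely many values.
\end{corollary}

\section{Proof}\label{Proof}

The implications (b)$\Rightarrow$(c)$\Rightarrow$(d) are clear. We prove (a)$\Rightarrow$(b) and (d)$\Rightarrow$(a) after some preparation.

\subsection{Nugatory sites.}
The second part of the next lemma is a form of the detection of split tangles by Kotelskiy, Lidman, Moore, Watson and Zibrowius \cite{KLMWZ}. We need rational coefficients and tangles with closed components, so we include a proof. It rests on a theorem of Xie and Zhang \cite[theorem 1.3(a)]{XZ}: a link in a thickened annulus lies in a ball if and only if its rational annular Khovanov homology is supported in annular degree $0$.

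\begin{lemma}\label{lem:nugatory}
Let $K$ be a link with one site. If the site is nugatory, then $\sC(W_\infty)$ is acyclic over $R$. Conversely, if $\sC(W_\infty)$ is acyclic over $\bQ$ with $h=\tau=0$, then the site is nugatory.
\end{lemma}

\begin{proof}
For a nugatory site, use a diagram of the outside tangle in two halves. Every resolution of it joins the two upper endpoints of the site. So $\sC(W_\infty)$ has a finite filtration whose quotients are sums of shifted copies of
\[A\longrightarrow A\otimes A\xrightarrow{a-b}A\otimes A\xrightarrow{a-\bar b}A\otimes A\xrightarrow{a-b}\cdots.\]
Here $a=X\otimes 1$ and $b=1\otimes X$. This sequence is exact, because $A\otimes A=A[a]/\big((a-b)(a-\bar b)\big)$ as an algebra over the second factor, and the comultiplication is an isomorphism onto the ideal $(a-\bar b)$.

For the converse, regard the outside tangle as a two-strand tangle $\Theta$ whose braid-like closure is $K$, with the equator of the site as axis. By delooping and Gaussian elimination \cite{BN2}, the complex of $\Theta$ over $\bQ$ is equivalent to a finite complex $M$ of objects $I\{i\}$ and $e\{i\}$ in which every non-zero component of the differential strictly increases $i$. Glue $M$ to $W_\infty$ and filter by $i$. Each $e\{i\}$ contributes an acyclic complex, as above. Each $I\{i\}$ contributes a shift by $\{i\}$ of
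\[A\otimes A\to A\{1\}\to A\{3\}\to\cdots,\]
which is zero below quantum degree $-2$ and one-dimensional in that degree. If $I\{i\}$ occurred in $M$, then for the least such $i$ there would be homology in quantum degree $i-2$.

So $M$ consists of copies of $e$. The annular closure of $e$ is a contractible circle, and hence the annular Khovanov homology of $K$, which can be computed from $M$ (see \cite{GLW}), lies in annular degree $0$. By the theorem of Xie and Zhang, $K$ is split from the unknotted axis. The axis therefore bounds a disc disjoint from $K$.
\end{proof}

\subsection{A periodic complex.}
Let $D$ be a diagram of a link $L$ with two pairs of marks $(a_1,b_1)$ and $(a_2,b_2)$. Write $b^{(i)}=b$ for even $i$ and $b^{(i)}=\bar b$ for odd $i$. Let $\sP(D)=\sC(D)[s_1,s_2]$, where each $s_i$ has homological degree $1$ and quantum degree $2$, with differential
\begin{equation}\label{eq:partial}
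\begin{split}
\partial(c\,s_1^is_2^j)={}&(-1)^{i+j}(dc)\,s_1^is_2^j+(a_1-b_1^{(i)})c\,s_1^{i+1}s_2^j\\
&+(-1)^i(a_2-b_2^{(j)})c\,s_1^is_2^{j+1}.
\end{split}
\end{equation}
Multiplication by $u_i=s_i^2$ is an injective chain map. Exchanging $a_i$ with $b_i$ changes the sign of $a_i-b_i$ and fixes $a_i-\bar b_i$, so it gives an isomorphic complex with $u_i$ replaced by $-u_i$. The two pairs play symmetric roles, through multiplication by $(-1)^{ij}$. We also use the version of $\sP(D)$ with one pair of marks and one variable, to which the same arguments apply.

Complexes of this kind appear in the Khovanov homology of links in connected sums of $S^1\times S^2$ \cite{Rozansky,Willis}, and the following lemma is an algebraic form of the light bulb trick. The homotopy in its proof is the familiar one for moving a basepoint (cf.\ \cite{HN,BS}).

\begin{lemma}\label{lem:move}
If $D'$ is another diagram of $L$, there are marks on $D'$, each on the same component as the corresponding mark on $D$, and a homotopy equivalence $\sP(D)\to\sP(D')$ commuting with $u_1$ and $u_2$. It preserves gradings once both sides are shifted by $[-n_-]\{n_+-2n_-\}$.
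\end{lemma}

\begin{proof}
For a Reidemeister move away from the marks, the usual chain maps and homotopies commute with the marks, and so extend to $\sP$. It remains to slide a mark past a crossing, and by symmetry we may take it to be $a=a_1$.

Let $p,p'$ lie on one strand, on opposite sides of the crossing. Let $H$ be the saddle from the $1$-resolution of this crossing to its $0$-resolution, with the sign of the corresponding edge of the cube. Neck cutting gives $dH+Hd=X_p+X_{p'}-h$. Also $H^2=0$, the map $H$ commutes with all marks, and $X_pH=X_{p'}H$ since the saddle is connected. If $a=X_p$, put $a'=\bar X_{p'}$. If $a=\bar X_p$, put $a'=X_{p'}$ and change the sign of $H$. In both cases
\[dH+Hd=a-a',\qquad (a+a'-h)H=0.\]
Let $\partial'$ be the differential defined with $a'$ in place of $a$, and set
\[\Phi(c\,s_1^is_2^j)=c\,s_1^is_2^j-(-1)^{i+j}(Hc)\,s_1^{i+1}s_2^j.\]
In $(\partial'\Phi-\Phi\partial)(c\,s_1^is_2^j)$ the coefficient of $s_1^{i+1}s_2^j$ is $(a'-a+dH+Hd)c=0$. The coefficient of $s_1^{i+2}s_2^j$ is $\pm(a+a'-h)Hc=0$, since $b_1^{(i)}+b_1^{(i+1)}=h$. The other terms cancel in pairs. So $\Phi$ is a chain map. It is invertible, preserves gradings, and commutes with $u_1$ and $u_2$.
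\end{proof}

The main point is that a splitting sphere gives a relation between $u_1$ and $u_2$.

\begin{lemma}\label{lem:relation}
Suppose that $L$ is a split union $L'\sqcup L''$, and that each pair has one mark on $L'$ and one on $L''$. Then $u_1$ is homotopic to $\pm u_2$. In the version with a single pair, $u_1$ is null-homotopic.
\end{lemma}

\begin{proof}
By lemma \ref{lem:move} we may assume that $D=D'\sqcup D''$, and after exchanging marks within pairs, that the $a_i$ lie on $D'$ and the $b_i$ on $D''$. Then $\sC(D)=\sC(D')\otimes\sC(D'')$. Use a parameter $\tau'$ in place of $\tau$ in the first factor, and an independent parameter $\tau''$ in the second. Formula \eqref{eq:partial} now defines an endomorphism $\tilde\partial$ of a free $\bZ[h,\tau',\tau'']$-module. Its three terms still anticommute, but
\[(a_i-b_i)(a_i-\bar b_i)=(a_i^2-ha_i)-(b_i^2-hb_i)=\tau'-\tau''.\]
Therefore
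\[\tilde\partial^{\,2}=(\tau'-\tau'')(u_1+u_2).\]
As is usual for matrix factorizations (cf.\ \cite{KR}), we differentiate. In the standard basis the matrices of $u_1$ and $u_2$ are constant. Let $\Gamma$ be the derivative of the matrix of $\tilde\partial$ with respect to $\tau'$, evaluated at $\tau'=\tau''=\tau$. Then $\partial\Gamma+\Gamma\partial=u_1+u_2$. With a single pair the term $u_2$ is absent.
\end{proof}

\subsection{Coupling is sufficient.}
Assume (a). After replacing $K$ by $K(m,n)$, it is enough to compare $K(2,0)$ with $K(0,2)$.

Let $L=K(e,e)$. Cutting a nugatory site leaves a sphere separating its cup from its cap. So when $L$ is written as a split union of non-split links, the cup and the cap of each site lie in different pieces. The graph with these pieces as vertices and the sites as edges has two edges and no loops, and is therefore bipartite. Hence $L=L'\sqcup L''$, with each site joining $L'$ to $L''$.

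Of the four strands of $K$ in the sites, two must be oriented from $L'$ to $L''$. So the strands are coherently oriented at both sites or at neither. It follows that the diagrams of $K(2,0)$ and $K(0,2)$ have the same $n_\pm$, and we must show that $\sC(W_2,I)\simeq\sC(I,W_2)$.

Let $E=(e\{1\}\to e\{3\}\to\cdots)$ be the tail of $W_\infty$, moved to begin in homological degree $0$, and let $E_2=(e\{1\}\to e\{3\})$ be its quotient. Up to a quantum shift, $\sP=\sC(E,E)$ is the periodic complex of $L$ with marks on the two cups and caps. The two saddles give a chain map $\iota:\sC(I,I)\to\sP$. Consider the composite
\[\sC(I,I)\xrightarrow{\ f\ }\sC(E_2,I)\xrightarrow{\ g\ }\sC(E_2,E)=\sP/u_1\sP\]
of the first saddle and the second. We have $\Cone(f)=\sC(W_2,I)[-1]$. The cone of $g$ is a shift of $\sC(E_2,W_\infty)$, an extension of two shifted copies of $\sC(e,W_\infty)$. It is acyclic by lemma \ref{lem:nugatory}, since the second site is nugatory in $K(e,0)$. So $\Cone(f)$ is quasi-isomorphic to $\Cone(gf)$.

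Let $j_i:\sP\to\Cone(u_i)$ be the inclusion of the target. As $u_1$ is injective, the projection $\pi:\Cone(u_1)\to\sP/u_1\sP$ is a quasi-isomorphism, and $gf=\pi j_1\iota$. Thus $\sC(W_2,I)[-1]$ is quasi-isomorphic to $\Cone(j_1\iota)$. In the same way $\sC(I,W_2)[-1]$ is quasi-isomorphic to $\Cone(j_2\iota)$.

The homotopy of lemma \ref{lem:relation} gives an isomorphism $\Cone(u_1)\cong\Cone(u_2)$ carrying $j_1$ to $j_2$. Hence $\Cone(j_1\iota)\cong\Cone(j_2\iota)$. All of these are complexes of free modules over a ring of finite global dimension, so the quasi-isomorphisms are homotopy equivalences. This proves (b).\qed

\subsection{Coupling is necessary.}
Assume (d), and work over $\bQ$ with $h=\tau=0$. In this subsection \emph{degree} means quantum degree. We write $(m,n)$ for $(m_k,n_k)$, and $O(1)$ for a quantity bounded independently of $k$. By symmetry it suffices to show that the first site is nugatory in $K(0,e)$. After passing to a subsequence and possibly mirroring, we may assume that $m\to+\infty$, and that $n\to+\infty$ or $n\to-\infty$.

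\smallskip
\emph{Step 1: the homology of $\sC(W_m,W_n)$ lies in degrees $2(m+n)+O(1)$.}
Put $\lambda=-q^2$ and $\delta=q+q^{-1}$. The Euler characteristic of $W_m$ is $I+(\lambda^m-1)\delta^{-1}e$. So for all $m,n$ the Euler characteristic $\chi(m,n)$ of $\sC(W_m,W_n)$ satisfies
\[\delta^2\chi(m,n)=f_0+\lambda^mf_1+\lambda^nf_2+\lambda^{m+n}f_3,\]
where the $f_i$ are fixed Laurent polynomials and $f_3$ is the Euler characteristic of $\sC(e,e)$. At $q=1$ the Euler characteristic of any $\mu$-component link diagram is $\pm2^\mu$. In particular $f_3\ne0$.

Suppose the claim fails. As the breadth is bounded, the distance from $2(m+n)$ to the support of the homology tends to infinity along a subsequence. The terms of $\lambda^{m+n}f_3$ must then cancel. The terms of $\lambda^mf_1$ and $\lambda^nf_2$ are too far away, so $f_0=-\lambda^{m+n}f_3$ for large $k$. Hence $m+n$ is constant and $|m-n|\to\infty$, and bounded breadth forces $f_1=0$ or $f_2=0$. Fix a large $k$, and let $\alpha$ and $\beta$ be the values at $q=1$ of $\lambda^mf_1+\lambda^nf_2$ and $2\lambda^{m+n}f_3$. At $q=1$, the value of $\delta^2\chi$ at $(m,n)$ is $\alpha$, and its values at $(m+1,n)$ and $(m,n+1)$ are $-\alpha-\beta$ and $\alpha-\beta$ in some order. Thus
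\[|\alpha|,\quad|\beta|,\quad|\alpha+\beta|,\quad|\alpha-\beta|\]
are all powers of $2$. This is impossible: $|\alpha|+|\beta|$ is a power of $2$ only if $|\alpha|=|\beta|$, and then one of $\alpha\pm\beta$ is zero.

\smallskip
\emph{Step 2: the complex $\sC(W_\infty,e)$ is acyclic.}
Suppose not. The complex vanishes in very negative degrees, so there is a least degree $j$ in which it has homology. We show that for large $k$ the complex $\sC(W_m,W_n)$ has homology in degree $j'=j+2n+1$. Since $m\to\infty$, this contradicts step 1. All of the filtrations below are finite in each degree.

First let $n\to-\infty$. Filtering by the terms of $W_n$ gives, up to homological shifts, the quotients
\[\sC(W_m,e)\{2n+1\},\quad\sC(W_m,e)\{2n+3\},\quad\dots,\quad\sC(W_m,e)\{-1\},\quad\sC(W_m,I).\]
For large $k$ the complex $\sC(W_m,e)$ coincides with $\sC(W_\infty,e)$ in degrees at most $j$, and $\sC(W_m,I)$ is zero in degree $j'$. So in degree $j'$ the first quotient has homology and no other does, as required.

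Now let $n\to+\infty$. In any fixed degree, $\sC(W_\infty,W_\infty)$ coincides with $\sC(W_m,W_n)$ for large $k$, so it is acyclic by step 1. Let $W^{>m}$ be the kernel of $W_\infty\to W_m$; it begins with $e\{2m+1\}$. The kernel of the surjection $\sC(W_\infty,W_\infty)\to\sC(W_m,W_n)$ is
\[\sC(W^{>m},W_\infty)+\sC(W_\infty,W^{>n}).\]
The two summands intersect in $\sC(W^{>m},W^{>n})$, which begins in degree $2(m+n)+O(1)$. So for large $k$ the sum is direct in degree $j'$. The second summand is filtered with quotients $\sC(W_\infty,e)\{2n+1\}$, $\sC(W_\infty,e)\{2n+3\},\dots$, of which exactly the first has homology in degree $j'$. Hence the kernel has homology in degree $j'$, and by the long exact sequence so does $\sC(W_m,W_n)$.

\smallskip
By step 2 and lemma \ref{lem:nugatory}, the first site is nugatory in $K(0,e)$. This completes the proof of theorem \ref{thm:criterion}.\qed

\subsection{Proof of corollary \ref{cor:finite}.}
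We first note a one-site statement (cf.\ \cite{KLMWZ}): \emph{if $K(m)$ has bounded breadth for infinitely many $m$, then the site is nugatory.} We may assume that $m\to+\infty$. The Euler characteristic of $\sC(W_m)$ has the form $\delta^{-1}(f_0+\lambda^mf_1)$ with $f_1\neq0$, so the homology lies in quantum degrees $2m+O(1)$. In any fixed degree $\sC(W_\infty)$ agrees with $\sC(W_m)$ for large $m$. It is therefore acyclic, and lemma \ref{lem:nugatory} applies.

If $n_k$ took some value infinitely often, the first site would be nugatory for that value, and the corresponding links would be of at most two types. The same holds for $m_k$. So $|m_k|,|n_k|\to\infty$, and the sites are coupled by theorem \ref{thm:criterion}.

Suppose that $|m_k+n_k|\to\infty$ along a subsequence, on which we may assume $(m_k,n_k)\equiv(\epsilon,\epsilon')\bmod2$. For any fixed $n\equiv\epsilon'$, part (b) shows that the links $K(m_k+n_k-n,n)$ have bounded breadth, so the first site is nugatory in $K(0,n)$. Likewise the second site is nugatory in $K(\epsilon,0)$. Then $K(m_k,n_k)\cong K(\epsilon,n_k)\cong K(\epsilon,\epsilon')$ along the subsequence, a contradiction.\qed

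\section{Examples}\label{Examples}

\subsection{Watson's knots.}
For $\beta\in B_3$ and four-ended tangles $T$ and $U$, the link $K_\beta(T,U)$ of \cite{Watson} is the closure of $\beta\,T\,\beta^{-1}U$. Here $T$ and $U$ are read from bottom to top and placed on the second and third strands. Let $T^\si$ and $U^{\bar\si}$ be obtained by adding horizontal half twists, of opposite handedness, on the right of $T$ and $U$. These knots generalize those of Kanenobu \cite{Kanenobu}. Watson proved the following for $\beta=\si_1^{-1}\si_2\si_1^{-2n}$ and simple, compatible tangles, and observed instances of it that his argument does not cover \cite[lemma 4.2 and section 6.4]{Watson}.

\begin{theorem}\label{thm:watson}
For every $\beta\in B_3$ and all tangles $T,U$ such that $K_\beta(T,U)$ is a knot, $K_\beta(T^\si,U^{\bar\si})$ is a knot with the same integral Khovanov homology.
\end{theorem}

Since a half twist is involved, we use the one-pair case of lemma \ref{lem:relation}. It yields an integral version of a theorem that Wang \cite{Wang} proved over $\bZ/2$ using ribbon concordances. With those coefficients, theorem \ref{thm:watson} can be deduced from his result in the same way.

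\begin{lemma}\label{lem:band}
Suppose that $K(e)$ is a split union of knots $J'$ and $J''$, joined by the site. Then $Kh(K(m))\cong Kh(J'\#J'')\oplus H_m$, where $H_{m+1}\cong H_m[-1]\{-2\}$.
\end{lemma}

The group $Kh(J'\#J'')$ does not depend on the orientations of the summands, since the complex of a connected sum is the tensor product over $A$ of the two complexes. The group $H_m$ is determined up to isomorphism, by cancellation for finitely generated abelian groups.

\begin{proof}
After reindexing we may assume that $m\ge2$. Let $D$ be the diagram of $K(e)$. Up to shifts, the inclusion $\sC(W^{>m})\to\sC(W^{>m-2})$ is the map $u_1$ on the periodic complex $\sP(D)$ with the single pair of marks $(a,b^{(m)})$. By lemma \ref{lem:relation} it is null-homotopic, and hence so is $\sC(W^{>m})\to\sC(W_\infty)$. Therefore
\[\sC(W_m)\simeq\sC(W_\infty)\oplus\sP(D)[m]\{2m+1\}.\]
The $m$ crossings at the site are negative. The other crossings contribute $n_\pm(D)$, and these do not depend on the orientation of $K(e)$ because its linking number is zero. So $CKh(K(m))$ is the sum of a fixed complex shifted by $[-m]\{-2m\}$ and the normalized complex $\sP(D)\{1\}$.

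To identify the latter, use lemma \ref{lem:move} to pass to a split diagram $D'\sqcup D''$. By sliding a mark onto a new kink if necessary, arrange that both marks have the form $X_p$. The exact sequence in the proof of lemma \ref{lem:nugatory} then shows that the saddle $\sC(D'\#D'')\to\sP(D'\sqcup D'')\{1\}$ is a quasi-isomorphism, and hence a homotopy equivalence.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm:watson}]
Take as sites the pairs of strands on the right of $T$ and of $U$. Let $\hat T$ be the closure of $T$ that joins its two left ends and its two right ends, and define $\hat U$ likewise. Cutting the first site turns $T$ into two vertical strands with $\hat T$ tied into one of them, and then $\beta$ cancels $\beta^{-1}$. So for every $n$, the link $K(e,n)$ is the split union of an unknot and $\hat U$, with $\hat T$ summed onto one component.

Since $K(0,0)$ is a knot, $K(e,0)$ has at most two components. Thus $\hat T$ and $\hat U$ are knots, and the first site joins the two components of $K(e,n)$. The same holds for the second site and $K(m,e)$. In both cases the connected sum of the two components is $\hat T\#\hat U$, for some orientations. By lemma \ref{lem:band}, $Kh(K(m,n))\cong Kh(\hat T\#\hat U)\oplus H_{m,n}$ with
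\[H_{m+1,n}\cong H_{m,n}[-1]\{-2\}\cong H_{m,n+1}.\]
So $Kh(K(m,n))$ depends only on $m+n$.
\end{proof}

The proof applies equally if either twist is added on the left.

\subsection{Infinite families of prime knots containing a given tangle.}
From now on a tangle is a ball with two properly embedded arcs. It has a \emph{local knot} if some smaller ball meets the arcs in a single knotted arc. A tangle without local knots is either rational or \emph{prime}. We use two theorems of Lickorish \cite[theorems 1 and 2]{Lickorish}. A knot that is the union of two prime tangles is prime. A tangle that is divided into two prime tangles by a disc meeting each arc once is prime.

\begin{theorem}\label{thm:families}
Let $T$ be a tangle without local knots and let $J$ be any knot. There are prime knots $K_1,K_2,\dots$, each containing $T$, such that
\begin{itemize}
\item[(i)] all $K_r$ have identical Khovanov homology, and indeed homotopy equivalent complexes over $\bZ[h,\tau]$;
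\item[(ii)] their Alexander polynomials, and hence their HOMFLYPT polynomials, are pairwise distinct;
\item[(iii)] $K_1$ is smoothly concordant to $J$, and the knots $K_r\#-J$, $r\ge2$, are linearly independent in the topological concordance group.
\end{itemize}
\end{theorem}

This extends \cite[theorem 6.1]{Watson}. The hypothesis on $T$ cannot be weakened, because a prime knot containing a local knot is equal to that knot. The device of inserting a prime tangle within a concordance class goes back to Kirby and Lickorish \cite{KL}.

\begin{proof}
Every knot contains every rational tangle, so we may assume that $T$ is prime. Identify its ball with $D^2\times[0,1]$ so that $T$ is a string link, and let $Y$ be $T$ stacked on its reflection. Then $Y$ is prime, and it is smoothly concordant to the trivial string link, since reflection gives the inverse under concordance \cite{HL}. We shall insert $Y$ into $k_r\#J'$, where $J'=J\#-k_1$.

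First consider the two strings of $k_r$ outside $B$. As $n$ is odd, one of them is the inner strand at $P$ and the outer strand at $Q$. Erase the other string and close this one by an unknotted arc in $B$. The resulting diagram has six crossings. Starting from $F$, and with bars on undercrossings, its Gauss code is
\[1\ \bar2\ 3\ \bar4\ \bar5\ 6\ \bar6\ \bar1\ 4\ \bar3\ 2\ 5.\]
A first Reidemeister move removes crossing $6$, a second Reidemeister move removes $1$ and $5$, and three kinks remain. The code for the other string has crossings $1,2,5,6$ switched, and the same moves apply. So both strings are unknotted.

Let $\alpha_1,\alpha_2$ be the two strands in $B$, and tie $J'$ into the upper half of $\alpha_1$. Given an arc $\eta\subset B$ joining their midpoints, let $\eta_i$ be the arc formed by the upper half of $\alpha_i$, then $\eta$, then the lower half of the other strand. We claim that $\eta$ can be chosen with both $\eta_i$ unknotted in $B$. For a straight $\eta$, the arc $\eta_2$ is unknotted. The arc $\eta_1$ can be unknotted by crossing changes, each specified by a path with its ends on $\eta_1$. Slide one end of each path onto $\eta$ and the other onto the upper half of $\alpha_1$, and put the paths in general position. Now make the crossing changes by pushing fingers of $\eta$ along them. This does not move $\alpha_1$ or $\alpha_2$. It changes $\eta_2$ only by an isotopy, since the fingers retract once the upper half of $\alpha_1$ is erased. This proves the claim.

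Let $B'\subset B$ be a regular neighbourhood of $\eta$. It meets $k_r\#J'$ in a trivial tangle; let $\Theta_r$ be the complementary tangle. As $m+n$ is odd, each string outside $B$ joins the top of one $\alpha_i$ to the bottom of the other. So each string of $\Theta_r$, closed up through $B'$, is the union of an unknotted string outside $B$ with one of the $\eta_i$, and is trivial. Hence $\Theta_r$ has no local knots. If $\Theta_r$ were rational, then $k_r\#J'$, and so also $k_r$, would have bridge number at most two. But $k_r$ is non-trivial and has determinant $1$ by lemma \ref{lem:alexander}. Therefore $\Theta_r$ is prime.

Identify the tangle in $B'$ with the trivial string link, independently of $r$, and replace it by $Y$. Call the resulting knot $K_r$. It contains $T$, and it is prime, being the union of $\Theta_r$ and $Y$. Each $K_r$ is obtained from $k(2r-2,-2r-1)$ by placing the same tangle in $B$, so (i) follows from lemma \ref{lem:examplecoupled} and theorem \ref{thm:criterion}. The knot $K_r$ is smoothly concordant to $k_r\#-k_1\#J$, so (iii) follows from lemma \ref{lem:independent}.

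Finally, $K_r\#-K_{r'}\#-k_r\#k_{r'}$ is slice. By \cite{FM} its Alexander polynomial has the form $f(t)f(t^{-1})$, so its roots on the unit circle have even multiplicity. If $K_r$ and $K_{r'}$ had the same Alexander polynomial with $r\ne r'$, the root $\omega_r$ of lemma \ref{lem:independent} would have odd multiplicity. This proves (ii).
\end{proof}

Taking $J$ to be the unknot, we obtain a prime slice knot that shares its Khovanov homology with a basis for a free abelian subgroup of infinite rank in the concordance group.

\section{A Remark on Mutants}\label{Mutants}

No two knots in a family from theorem \ref{thm:families} are mutants, since their Alexander polynomials differ. Mutation does, however, show that the full twists in theorem \ref{thm:criterion} cannot in general be replaced by half twists. Take the closure of a 2-braid with two sites, and tie a right-handed trefoil into the left strand just above each site. The sites are coupled. The link $K(0,0)$ is the split union of an unknot and a connected sum of two trefoils, while $K(1,-1)$ is the split union of two trefoils. These are Wehrli's mutant links with different Khovanov homology \cite{Wehrli}.

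For knots, half twists can be moved in the setting of theorem \ref{thm:watson}, but we do not know whether this holds for every pair of coupled sites. Nor have we proved an analogue of corollary \ref{cor:finite} for three or more sites, although theorem \ref{thm:criterion} applies to any two of them while the others are held fixed.

\end{document}
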